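\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial}
\newcommand{\vare}{\varepsilon}
\newcommand{\Ws}{W^{\mathrm s}}
\newcommand{\Wb}{W^{\mathrm b}}

\title{Threshold solutions and global dynamics above the ground states for the focusing cubic nonlinear Schr\"odinger equation on $\mathbb{R}^2\times\mathbb{T}$}
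\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
i\partial_t u+\Delta u=-|u|^2u\quad\text{on }\mathbb{R}^2\times\mathbb{T}
\]
at and above the energy of its ground states, for every mass below $\pi\|Q\|_{L^2(\mathbb R^2)}^2$, where $Q$ is the planar ground state. At the ground state energy we classify the solutions without any symmetry assumption. Slightly above this energy we prove that a solution which is radial in the Euclidean variables scatters, blows up in finite time, or is trapped near the ground states. The trapped solutions form a Lipschitz hypersurface, and all nine combinations of forward and backward behavior occur. The proofs of such results on $\mathbb{R}^d$ start from the uniqueness and nondegeneracy of the ground state, which are not known here. Our proof needs neither. It measures the distance to equilibrium by the gradient of the energy, and controls this gradient by the minimality of the ground states.
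\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the long time behavior of the focusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\pt_t u+\Delta_{x,y}u=-|u|^2u,\qquad (x,y)\in\R^2\times\T,\quad \T=\R/2\pi\mathbb Z.
\end{equation}
In optics, \eqref{nls} describes a periodic train of pulses in a Kerr medium with anomalous dispersion. At small scales it behaves like the cubic NLS on $\R^3$, and at large scales like a mass-critical system on $\R^2$. Our aim is to describe the solutions whose energy equals or slightly exceeds that of the ground states.

For defocusing equations on product spaces, large data scattering was proved by Hani and Pausader \cite{HP} in a critical case and by Tzvetkov and Visciglia \cite{TV} in the intercritical range. Cheng, Guo, Yang and Zhao \cite{CGYZ} treated the defocusing version of \eqref{nls}. The focusing theory began with the paper \cite{L1} of Luo, which is our starting point. Write $M_Q=\|Q\|^2_{L^2(\R^2)}$, where $Q$ is the positive radial solution of $-\Delta Q+Q=Q^3$. Under explicit smallness conditions on the energy and on $\pt_yu$, Luo proved global existence for masses below $2\pi M_Q$ and scattering for masses below $\pi M_Q$. The second number comes from the resonant system that governs large scales, which was treated independently by Cheng, Guo, Hwang and Yoon \cite{CGHY}.

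Luo then found that the sharp threshold in intercritical problems on $\R^d\times\T$ is the least energy of the functions with given mass and vanishing virial in the Euclidean variables \cite{L2,L3}. The mass-critical case of this approach was taken up in \cite{L4}, and its ground states are constructed in \cite{L5}. They are periodic solutions of the kind discovered by Dancer \cite{Da}; see also \cite{BW,TTV}.

On $\R^d$ the theory does not stop below the ground state. After the work of Kenig and Merle \cite{KM}, the solutions at the ground state energy were classified by Duyckaerts and Merle \cite{DM} and by Duyckaerts and Roudenko \cite{DR}. Nakanishi and Schlag \cite{NS} described the radial solutions of slightly larger energy for the cubic NLS on $\R^3$; see \cite{AIKN} for combined powers. We know of no such result on a waveguide.

To explain the obstacles, put
\[
M(u)=\|u\|_2^2,\qquad X(u)=\|\nabla_xu\|_2^2,\qquad Y(u)=\|\pt_yu\|_2^2,\qquad P(u)=\tfrac12\|u\|_4^4,
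\]
and
\begin{alignat*}{2}
\text{Semivirial:}&\quad& K(u)&=X(u)-P(u),\\
\text{Energy:}&& H(u)&=K(u)+Y(u).
\end{alignat*}
The mass $M$ and the energy $H$ (which is twice the usual one) are conserved. For solutions of finite variance, meaning $xu\in L^2$, we have $\frac{d^2}{dt^2}\int|x|^2|u|^2=8K(u)$. The scaling
\[
u^\sigma(x,y)=\sigma u(\sigma x,y),\qquad\sigma>0,
\]
preserves $M$ and $Y$, and multiplies $X$, $P$ and $K$ by $\sigma^2$. It is not a symmetry of \eqref{nls}.

The first obstacle is that the proofs in \cite{DM,DR,NS} expand the solution around a unique ground state, whose linearized energy is coercive up to known directions. On $\R^2\times\T$ the ground states depend on both $|x|$ and $y$. Outside limiting regimes they are, as far as we know, not known to be unique, nondegenerate, or even isolated modulo symmetries.

The second obstacle is due to mass-criticality. If $\phi$ is a ground state, then all the functions $\phi^\sigma$ have the same mass and energy as $\phi$, and $K(\phi^\sigma)=0$. Thus $K$ vanishes arbitrarily far from the ground states, and the usual variational lower bound for the virial is false.

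\subsection{Main results}
Fix a mass $m\in(0,2\pi M_Q)$ and define
\begin{equation}\label{Gamma}
\Gamma=\Gamma(m):=\inf\{Y(u):\ u\in H^1\setminus\{0\},\ M(u)\le m,\ K(u)\le0\}.
\end{equation}
Let $\mM$ be the set of minimizers. The set $\mG$ of \emph{ground states} consists of the minimizers that solve
\begin{equation}\label{ell}
-\Delta\phi+\omega\phi=|\phi|^2\phi
\end{equation}
for some real $\omega=\omega(\phi)$. Each of them gives a standing wave $e^{i\omega t}\phi$. The existence of ground states is due to Luo \cite{L5}. We need the following form of it, and include the short proof.

\begin{proposition}[Structure of the minimizers]\label{prop:min}
We have $0<\Gamma<\infty$. Every minimizer is a constant multiple of a positive function and satisfies $M=m$, $K=0$ and $H=\Gamma$. The set $\mG$ is nonempty and compact in $H^1$ modulo translations, and
\[
\mM=\{\phi^\sigma:\ \phi\in\mG,\ \sigma>0\}.
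\]
If $\phi\in\mG$, then $\omega(\phi)>0$, and $\phi^\sigma\in\mG$ only for $\sigma=1$.
\end{proposition}

Let $\mA=\{u\in H^1:0<M(u)\le m,\ H(u)\le\Gamma\}$. An element of $\mA$ with $K=0$ is a minimizer. Hence $\mA$ is the disjoint union of $\mG$ and
\begin{align*}
\mA_+&=\{u\in\mA:K(u)>0\}\cup\{\phi^\sigma:\phi\in\mG,\ \sigma<1\},\\
\mA_-&=\{u\in\mA:K(u)<0\}\cup\{\phi^\sigma:\phi\in\mG,\ \sigma>1\}.
\end{align*}
We call a function \emph{radial} if it depends only on $|x|$ and $y$. A solution \emph{scatters forward} if $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$. Time reversal is the map $u(t)\mapsto\bar u(-t)$.

\begin{theorem}[Classification at the ground state energy]\label{thm:threshold}
Let $0<m<\pi M_Q$.
\begin{itemize}
\item[(i)] For each $\phi\in\mG$ there are solutions $\Ws_\phi$ in $\mA_+$ and $\Wb_\phi$ in $\mA_-$ whose $H^1$-distance to $e^{i\omega t}\phi$ decays exponentially as $t\to-\infty$. Each is unique up to $W\mapsto e^{-i\omega t_0}W(\cdot+t_0)$. The solution $\Ws_\phi$ scatters forward, and $\Wb_\phi$ blows up in finite time.
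\end{itemize}
Let $u$ be a solution with $M(u)=m$ and $H(u)\le\Gamma$ which is not obtained from a solution in (i) by time translation or time reversal.
\begin{itemize}
\item[(ii)] If $u(0)\in\mA_+$, then $u$ is global and scatters in both time directions.
\item[(iii)] If $u(0)\in\mA_-$, then $\|u(t)\|_{H^1}$ is unbounded in both time directions. If $u(0)$ is also radial or of finite variance, then $u$ blows up in finite time in both directions.
\end{itemize}
\end{theorem}

The new case is $H(u)=\Gamma$. We make no claim of novelty for $H(u)<\Gamma$ (compare \cite{L1,L4}), which comes out of the same proof. The theorem decides the fate of data that the values of $M$, $H$ and $K$ cannot tell apart.

\begin{corollary}\label{cor}
Let $0<m<\pi M_Q$ and $\phi\in\mG$. The solution with initial datum $\phi^\sigma$ scatters in both time directions for every $\sigma<1$, and blows up in finite time in both directions for every $\sigma>1$.
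\end{corollary}

\begin{proof}
The datum has finite variance and constant phase. So the solution behaves in the same way in both time directions, which $\Ws_\phi$ and $\Wb_\phi$ do not.
\end{proof}

Our second theorem goes above the threshold. Write $d(u)=\operatorname{dist}_{H^1}(u,\mG)$.

\begin{theorem}[Global dynamics above the ground state energy]\label{thm:above}
Let $0<m<\pi M_Q$. For every sufficiently small $\delta>0$ and every $B>0$ there is $\vare>0$ such that the following holds in the set $\mathcal H=\{u\in H^1:M(u)=m,\ H(u)<\Gamma+\vare\}$.
\begin{itemize}
\item[(i)] Every radial solution in $\mathcal H$ has exactly one of these forward behaviors:
\begin{itemize}
\item[{\rm(S)}] it scatters;
\item[{\rm(T)}] it is trapped, that is, it exists for all $t\ge0$ and $d(u(t))\le\delta$ for all large $t$;
\item[{\rm(B)}] it blows up in finite time.
\end{itemize}
\item[(ii)] The radial data of type {\rm(T)} form a Lipschitz hypersurface in the radial part of $\mathcal H$. Near each of its points, one side is of type {\rm(S)} and the other is of type {\rm(B)}.
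\item[(iii)] Each of the nine combinations of a forward and a backward behavior is realized by a radial solution in $\mathcal H$.
\item[(iv)] Every solution in $\mathcal H$, radial or not, with $\sup_{t\ge0}\|u(t)\|_{H^1}\le B$ is of type {\rm(S)} or {\rm(T)}.
\end{itemize}
\end{theorem}

\begin{remark}
The results have three limitations.
\begin{itemize}
\item[(i)] We work in the mass range of the scattering theorem of \cite{L1}. The restriction enters only through Lemma \ref{lem:extract}. In particular, the assertions of Theorem \ref{thm:threshold} about $\mA_-$ are proved for all $m<2\pi M_Q$.
\item[(ii)] Above the threshold we prove blow-up only for radial data, as is done in \cite{NS}.
\item[(iii)] For $H>\Gamma$ we do not claim that a trapped solution converges to a standing wave plus radiation.
\end{itemize}
\end{remark}

Here is how we deal with the two obstacles. Let $N(u)$ be the norm of the gradient of $H$ on the sphere $\{M=m\}$. Minimality and the scaling $\phi^\sigma$ show that the linearized flow at any ground state has exactly one expanding and one contracting direction, whatever the kernel of the linearized operator may be. Minimality also shows that $H-\Gamma$ becomes nonnegative once we add a multiple of the square of one directional derivative of $H$. The gradient of a smooth nonnegative function is bounded by a multiple of its square root. Hence $N$ is controlled by the excess energy and by the derivatives of $H$ in the two hyperbolic directions. Differentiating the law of energy conservation then gives
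\[
N(u(t))\le\tfrac12\sup_{|t'-t|\le T}N(u(t'))+C\sqrt{(H(u)-\Gamma)_+}
\]
near $\mG$ (Proposition \ref{prop:gradient}). This inequality replaces the modulation analysis. For the second obstacle, we divide the region $H\le\Gamma+\vare$ according to the scale $\sigma$ near $\mM$, and according to the sign of $K$ elsewhere. We then show that a solution cannot linger near $\phi^\sigma$ unless $\sigma$ is close to $1$ or to $0$.

\subsection{Notation and definitions}
Function spaces are over $\R^2\times\T$ and are regarded as real vector spaces, with $\la f,g\ra=\operatorname{Re}\int f\bar g$. The symbol $\perp$ refers to this product. Translations act on $x$. Constants may depend on $m$, and we pass to subsequences without changing notation. We set
\[
\Sp=\{u\in H^1:M(u)=m\},\qquad G(u)=\tfrac12K'(u)=-\Delta_xu-|u|^2u,\qquad\Theta(u)=P(u)/X(u).
\]
Thus $K=(1-\Theta)X$. For $u\in\Sp$ let
\[
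N(u)=\sup\{|H'(u)h|:\ h\perp u,\ \|h\|_{H^1}\le1\}.
\]
The flow of \eqref{nls} is $\Phi_t$. The scattering norm on a time interval $I$ is that of $S(I)=L^4(I\times\R^2;H^{2/3}_y)$. Until Section \ref{sec:PS} we only assume $0<m<2\pi M_Q$.

\section{The ground states and the flow near them}

\subsection{Well-posedness and stability theories}
We use the following standard facts; see \cite{TV,CGYZ} and \cite[Sec.~3.1]{L1}.

\begin{lemma}[Cauchy theory]\label{lem:cauchy}
\leavevmode
\begin{itemize}
\item[(i)] Equation \eqref{nls} is locally well-posed in $H^1$, on a time interval depending only on the norm of the datum, and $\Phi_t$ is smooth. The same holds for
\begin{equation}\label{beta}
i\pt_tw+\Delta_xw+\beta\pt_y^2w=-|w|^2w,
\end{equation}
uniformly in $\beta\ge0$, and $w\in C_tH^1$ depends continuously on $(\beta,w(0))$.
\item[(ii)] If solutions $u_n$ are bounded in $L^\infty(I;H^1)$, $0\in I$, and $u_n(0)\rightharpoonup f$, then $u_n(t)\rightharpoonup\Phi_tf$ for $t\in I$.
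\item[(iii)] A solution scatters forward if and only if its $S$-norm on its forward lifespan is finite. If $\|e^{it\Delta}u(0)\|_{S(I)}$ is small, then $\|u\|_{S(I)}\le2\|e^{it\Delta}u(0)\|_{S(I)}$. For $\psi\in H^1$ there are solutions asymptotic to $e^{it\Delta}\psi$ in $H^1$ as $t\to-\infty$ and as $t\to+\infty$, respectively.
\item[(iv)] Let $\tilde u$ solve \eqref{nls} on $I\ni0$ up to an error $e$, with $\|\tilde u\|_{S(I)}\le A$. If $u$ is a solution and
\[
\|u(0)-\tilde u(0)\|_{L^2_xH^{2/3}_y}+\|e\|_{L^{4/3}_{t,x}H^{2/3}_y}
\]
is small depending on $A$, then $\|u\|_{S(I)}\le A+1$. In particular, the forward scattering data form an open set.
\end{itemize}
\end{lemma}

These facts rest on the Strichartz estimates in $x$, which do not involve $\beta$, and on the algebra property of $H^{2/3}(\T)$. The embedding $H^1\subset H^{1/3}_xH^{2/3}_y$ bounds the $S(I)$-norm of a free solution by $C|I|^{1/6}\|u(0)\|_{H^1}$. This gives (i) by contraction, and (ii) by local compactness and uniqueness. In (iii) no separate $H^1$-bound is needed, since it follows from
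\[
\|\nabla(|u|^2u)\|_{L^{4/3}_{t,x}L^2_y}\lesssim\|u\|_S^2\|\nabla u\|_{L^4_{t,x}L^2_y}.
\]

\subsection{Variational analysis}
The Gagliardo--Nirenberg inequality of \cite[Prop.~1.4]{L1} states that
\[
\Theta(u)^{1/4}\le\Big(\frac{M(u)}{2\pi M_Q}\Big)^{1/4}+C\big(M(u)Y(u)\big)^{1/8}.
\]
Hence $\Gamma>0$. Testing with $Q(x)g(y)$, where $M_Q\|g\|_2^2\le m$ and $\|g\|_4^4\ge\|g\|_2^2$, gives $\Gamma<\infty$. Moreover, $K$ vanishes at $\Theta(u)^{-1/2}u$, so the definition of $\Gamma$ yields
\begin{equation}\label{theta}
\Theta(u)\le\max\{M(u)/m,\ Y(u)/\Gamma\}\qquad\text{for all }u\ne0.
\end{equation}

\begin{lemma}[Euler--Lagrange equation]\label{lem:EL}
Let $u\in\mM$. Then $M(u)=m$, $K(u)=0$, and $u$ is a constant multiple of a positive function. The distributions $G(u)$ and $u$ are linearly independent, and there are unique $\beta,\omega\in\R$ with
\begin{equation}\label{EL}
-\pt_y^2u+\beta G(u)+\omega u=0.
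\end{equation}
Both numbers are positive.
\end{lemma}

\begin{proof}
If $K(u)<0$, multiplication by a constant slightly below $1$ would decrease $Y$. So $K=0$ on $\mM$. Since $|u|\in\mM$, we first assume $u\ge0$.

Suppose $G(u)=-\lambda u$. Testing with $u$ gives $\lambda M(u)=X(u)>0$. For almost every $y$ the slice $u(\cdot,y)$ solves the planar equation. By Pohozaev's identity and the sharp planar Gagliardo--Nirenberg inequality, its mass is either $0$ or at least $M_Q$. This mass is continuous in $y$, so $M(u)\ge2\pi M_Q$, a contradiction.

Thus the two constraints in \eqref{Gamma} have independent differentials. The multiplier rule gives \eqref{EL} with $\beta,\omega\ge0$, and with $\omega=0$ if $M(u)<m$. Testing with $u$ gives $Y+\omega M=\beta X$, so $\beta>0$. Then $\phi=u^{\sqrt\beta}$ solves \eqref{ell}. If $\omega=0$, testing with a cutoff $\zeta(x/R)$ gives $\int\phi^3\zeta(x/R)\lesssim R^{-1}$, so $\phi=0$. Hence $\omega>0$ and $M(u)=m$. By elliptic theory $\phi$ is smooth and positive, and it decays exponentially together with its derivatives.

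For general $u\in\mM$ the functions $u$ and $|u|$ have the same values of $X$ and $Y$. Since $|u|>0$, the phase of $u$ is constant.
\end{proof}

\begin{lemma}[Compactness up to scaling]\label{lem:compact}
Let $0<M(u_n)\le m$, $\limsup Y(u_n)\le\Gamma$ and $\liminf\Theta(u_n)\ge1$. Then, along a subsequence and up to translations, $u_n=v_n^{\sigma_n}$ with $v_n\to\phi\in\mG$ in $H^1$.
\end{lemma}

\begin{proof}
By scaling we may assume $X(u_n)=1$. Then $\liminf P(u_n)\ge1$, so after translations $u_n\rightharpoonup v\ne0$ by Lions' lemma. Put $r_n=u_n-v$. By weak convergence and the Brezis--Lieb lemma, each of $M,X,Y,P$ splits between $v$ and $r_n$ up to $o(1)$. Applying \eqref{theta} to $r_n$ gives $K(r_n)\ge-o(1)$. Therefore $K(v)\le0$, and $v\in\mM$.

Now $M(v)=m$, $Y(v)=\Gamma$ and $K(v)=0$. These imply in turn that $r_n\to0$ in $L^2\cap L^4$, that $Y(r_n)\to0$, and that $X(r_n)\to0$. Finally, a rescaling of $v$ belongs to $\mG$ by Lemma \ref{lem:EL}.
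\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min}]
Lemma \ref{lem:compact} applied to a minimizing sequence shows that $\mG\ne\emptyset$. For $u\in\mM$, the function $u^\sigma$ solves \eqref{ell} exactly when $\sigma^2$ equals the multiplier $\beta(u)$ in \eqref{EL}. By linear independence, $\beta$ is continuous on $\mM$. If Lemma \ref{lem:compact} is applied to a sequence in $\mG$, then $\sigma_n^2=\beta(v_n)\to1$. This proves compactness. The rest is contained in Lemma \ref{lem:EL}.
\end{proof}

The next lemma replaces the variational lower bound for the virial. Let
\[
\mZ(\delta,\vare)=\{u:\ 0<M(u)\le m,\ H(u)\le\Gamma+\vare,\ d(u)\ge\delta\}.
\]

\begin{lemma}[Separation]\label{lem:sep}
For every $\delta>0$ there are $\vare_0,C>0$ and translation invariant open sets $\mO_\pm\subset H^1$ with the following property. For $0\le\vare\le\vare_0$, the set $\mZ=\mZ(\delta,\vare)$ is the disjoint union of $\mZ_\pm=\mZ\cap\mO_\pm$, and
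\[
K\ge-C\vare,\quad\|u\|_{H^1}\le C\quad\text{on }\mZ_+,\qquad\qquad K\le C\vare,\quad X\ge C^{-1}\quad\text{on }\mZ_-.
\]
Moreover, $\mZ_\pm(\delta,0)\subset\mA_\pm$.
\end{lemma}

\begin{proof}
We first claim that for each $\kappa>0$ there is $r>0$ such that
\begin{equation}\label{firstorder}
H(v)\ge\Gamma-\kappa|K(v)|\qquad\text{if }M(v)\le m\text{ and }d(v)<r.
\end{equation}
By compactness it suffices to work near one $\phi\in\mG$. Choose $h\perp\phi$ with $\la G(\phi),h\ra\neq0$, and put $v_s=(v+sh)\|v\|_2/\|v+sh\|_2$. At $(v,s)=(\phi,0)$ we have $\pt_sK(v_s)\ne0$ and $\pt_sH(v_s)=0$. So $K(v_s)=0$ for some $|s|\lesssim|K(v)|$. For this $s$ we have $H(v_s)\ge\Gamma$ and $|H(v_s)-H(v)|=o(1)|s|$ as $v\to\phi$. This proves \eqref{firstorder}.

Fix $\kappa<1/2$ and then $r$ so small that \eqref{firstorder} holds, that $X(v)\sim1$ for $d(v)<r$, and that $d(v^\sigma)<\delta$ whenever $d(v)<r$ and $|\sigma^2-1|\le2\kappa$. Define
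\[
\mR_+=\{v^\sigma:d(v)<r,\ \sigma^2<1-2\kappa\},\qquad\mR_-=\{v^\sigma:d(v)<r,\ \sigma^2>1+2\kappa\}.
\]
These open sets are disjoint if $r$ is small. Otherwise, letting $r\to0$, we would find $\phi,\phi^\sigma\in\mG$ with $\sigma\neq1$.

Since $H(v^\sigma)=H(v)+(\sigma^2-1)K(v)$, every $v^\sigma\in\mZ$ with $d(v)<r$ satisfies
\[
(\sigma^2-1)K(v)-\kappa|K(v)|\le\vare.
\]
As $K(v^\sigma)=\sigma^2K(v)$, we conclude that
\begin{equation}\label{ridgesign}
K\ge-\vare/\kappa\quad\text{on }\mZ\cap\mR_+,\qquad K\le2\vare/\kappa\quad\text{on }\mZ\cap\mR_-.
\end{equation}

By Lemma \ref{lem:compact} there is $\eta>0$ such that every $u$ with $0<M\le m$, $Y\le\Gamma+2\eta$ and $\Theta\ge1-\eta$ has the form $v^\sigma$ with $d(v)<r$. Set
\[
\mO_+=\{\Theta<1-\eta\}\cup\mR_+,\qquad\mO_-=\{K<-\eta\}\cup\mR_-.
\]
If $\vare\le\eta$, these sets cover $\mZ$, because $K\ge-\eta$ implies $Y\le\Gamma+2\eta$. If $\vare\ll\kappa\eta$, they are disjoint on $\mZ$, by \eqref{ridgesign} and because $X\gtrsim1$ on $\mR_-$.

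The bounds for $K$ follow from \eqref{ridgesign}. The set $\mR_+$ is bounded, and $\Theta<1-\eta$ implies $\eta X+Y\le H$. If $u\in\mZ$ and $K<-\eta$, then $Y\ge\Gamma\Theta$ by \eqref{theta}. Hence
\[
\vare\ge K+\Gamma(\Theta-1)=|K|(\Gamma/X-1),
\]
which gives $X\ge\Gamma/2$. Finally, a point of $\mZ(\delta,0)$ with $K=0$ has the form $\phi^\sigma$. It lies in $\mR_+$ if $\sigma<1$, and in $\mR_-$ if $\sigma>1$. This proves the last assertion.
\end{proof}

Since $\delta$ is arbitrary and $\mG$ is invariant, we obtain the following.

\begin{corollary}[Energy trapping]\label{cor:trap}
The sets $\mA_\pm$ are relatively open in $\mA$ and invariant under the flow. The set $\mA_+$ is bounded in $H^1$, and $X\gtrsim1$ on $\mA_-$.
\end{corollary}

Although $K$ vanishes on all of $\mM$, its time averages do detect the ground states.

\begin{lemma}[Vanishing of the mean semivirial]\label{lem:mean}
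Let $u_n$ be solutions on $[0,T_n]$, $T_n\ge2$, with $M(u_n)\le m$, $\limsup H(u_n)\le\Gamma$ and $X(u_n(t))\ge c>0$. If $T_n^{-1}\int_0^{T_n}|K(u_n)|\,dt\to0$, then along a subsequence $d(u_n(t_n))\to0$ for some $t_n\in[0,T_n]$.
\end{lemma}

\begin{proof}
By the weak $(1,1)$ inequality for the maximal function there are $t_n\in[0,T_n-1]$ with
\begin{equation}\label{maximal}
\sup_{0<h\le1}\frac1h\int_{t_n}^{t_n+h}|K(u_n)|\,dt\to0.
\end{equation}
In particular $K(u_n(t_n))\to0$. By Lemma \ref{lem:compact}, after translations $u_n(t_n)=v_n^{\sigma_n}$ with $v_n\to\phi\in\mG$. Since $X\ge c$, we may assume that $\beta_n=\sigma_n^{-2}$ converges to some $\beta\in[0,\infty)$.

The functions $w_n(s)=u_n(t_n+\beta_ns)^{1/\sigma_n}$ solve \eqref{beta} with parameter $\beta_n$. On a short interval $[0,s_0]$ they converge in $H^1$ to the solution $w$ with parameter $\beta$ and $w(0)=\phi$. We have $K(w_n)=\beta_nK(u_n)$ and $Y(w_n)=H(u_n)-K(u_n)$. So \eqref{maximal} gives $K(w(s))=0$ and $Y(w(s))\le\Gamma$. In other words, $w(s)\in\mM$ for all $s\in[0,s_0]$.

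Each $w(s)$ therefore has constant phase. The mass current vanishes, so $|w|$ does not depend on $s$, and $w=e^{i\theta(s)}\phi$. Equation \eqref{beta} now says that $G(\phi)-\beta\pt_y^2\phi\in\R\phi$. Comparing with \eqref{ell}, we get $(1-\beta)G(\phi)\in\R\phi$. By Lemma \ref{lem:EL}, $\beta=1$. Thus $\sigma_n\to1$.
\end{proof}

\subsection{The linearized flow}
Let $\phi\in\mG$. After a phase rotation we may assume $\phi>0$. The Hessian of $H+\omega M$ at $\phi$ is $2L$, where
\[
L(h_1+ih_2)=L_+h_1+iL_-h_2,\qquad L_+=-\Delta+\omega-3\phi^2,\quad L_-=-\Delta+\omega-\phi^2.
\]
The derivative of $e^{-i\omega t}\Phi_t$ at $\phi$ is the group $U_\phi(t)$ generated by $-iL$. It preserves the form $\la L\cdot,\cdot\ra$ and the functional $\la\cdot,\phi\ra$. The next lemma is an instance of the index theory of \cite{Gr,LZ}. We stress that it assumes nothing about $\ker L_+$.

\begin{lemma}[Exponential trichotomy]\label{lem:linear}
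There are $\nu=\nu(\phi)>0$ and real functions $e_1,e_2\in H^1$ with
\begin{equation}\label{e1}
e_1\perp\phi,\qquad\la L_+e_1,e_1\ra<0,\qquad\la G(\phi),e_1\ra\ne0,
\end{equation}
such that $e_\pm=e_1\pm ie_2$ satisfy $U_\phi(t)e_\pm=e^{\pm\nu t}e_\pm$. There is an invariant splitting $H^1=\R e_+\oplus\R e_-\oplus E^c$, and $U_\phi(t)$ grows at most polynomially on $E^c$.
\end{lemma}

\begin{proof}
Since $\phi$ minimizes $H$ on $\{M=m,\ K=0\}$ and is a critical point of $H+\omega M$,
\begin{equation}\label{second}
\la Lh,h\ra\ge0\qquad\text{if }h\perp\phi\text{ and }h\perp G(\phi).
\end{equation}
Let $\Lambda\phi=\phi+x\cdot\nabla_x\phi$. Differentiating $\sigma^{-2}G(\phi^\sigma)-\pt_y^2\phi^\sigma+\omega\phi^\sigma=0$ at $\sigma=1$ gives $L_+\Lambda\phi=2G(\phi)$. Differentiating $M(\phi^\sigma)=m$ and $K(\phi^\sigma)=0$ shows that $\Lambda\phi$ is orthogonal to $\phi$ and $G(\phi)$. Take a real $h\perp\phi$ with $\la G(\phi),h\ra<0$. Then for small $s>0$,
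\[
\la L_+(\Lambda\phi+sh),\Lambda\phi+sh\ra=4s\la G(\phi),h\ra+O(s^2)<0.
\]
Together with \eqref{second}, this shows that $L$ has exactly one negative direction on $\phi^\perp$.

The operator $L_-$ is nonnegative with kernel $\R\phi$, and is invertible on $\phi^\perp$. On the real functions in $\phi^\perp$ consider the self-adjoint operator defined by the form of $L_++\lambda L_-^{-1}$, $\lambda\ge0$. Its essential spectrum lies in $[\omega,\infty)$. The bottom of its spectrum is continuous in $\lambda$ and negative for $\lambda=0$. It is positive for large $\lambda$, because $L_-+\lambda L_-^{-1}\ge2\sqrt\lambda$. So for some $\lambda=\nu^2>0$ there is a nonzero $e_1\perp\phi$ with $L_+e_1+\nu^2L_-^{-1}e_1\in\R\phi$. Put $e_2=-\nu^{-1}L_+e_1$. Then $L_-e_2=\nu e_1$, so $-iLe_\pm=\pm\nu e_\pm$. Also $\la L_+e_1,e_1\ra<0$, and \eqref{second} gives the rest of \eqref{e1}.

We have $\la Le_\pm,e_\pm\ra=0$ and $\la Le_+,e_-\ra\ne0$. Hence $E^c=\{h:\la Le_\pm,h\ra=0\}$ is an invariant complement of $\R e_+\oplus\R e_-$. On the invariant subspace $E_0=E^c\cap\phi^\perp$ the form of $L$ is nonnegative, since $e_1$ accounts for the only negative direction. This form is a compact perturbation of a coercive one. So its null space $E_{00}\subset E_0$ is finite-dimensional, and it defines an equivalent invariant norm on $E_0/E_{00}$. Every $h\in E_{00}$ satisfies $Lh=c\phi$ for some $c\in\R$, and then $U_\phi(t)h=h-ict\phi$.

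Thus the group grows at most linearly on $E_{00}$, is bounded on $E_0/E_{00}$, and is the identity on $E^c/E_0$. A block triangular group with such diagonal blocks grows at most polynomially.
\end{proof}

\begin{corollary}[The special solutions]\label{cor:W}
Apart from the standing wave itself, and up to the time shift in Theorem \ref{thm:threshold}, exactly two solutions converge exponentially to $e^{i\omega t}\phi$ as $t\to-\infty$. One of them, $\Ws_\phi$, lies in $\mA_+$. The other, $\Wb_\phi$, lies in $\mA_-$. For both, $K\neq0$ at large negative times. They are radial if $\phi$ is.
\end{corollary}

\begin{proof}
The spectrum of $U_\phi(1)$ consists of the simple eigenvalues $e^{\pm\nu}$ and a subset of the unit circle. We apply the strong unstable manifold theorem \cite[Sec.~5]{HPS} to the smooth map $e^{-i\omega}\Phi_1$. For $0<c<\nu$, the points whose backward orbits stay near $\phi$ and converge like $O(e^{ct})$ form a $C^1$ curve through $\phi$, tangent to $e_+$. These curves are nested as $c$ varies, so they agree near $\phi$.

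The curve is locally invariant under $e^{-i\omega t}\Phi_t$, and its two halves are the two solutions. They have mass $m$ and energy $\Gamma$. By \eqref{e1} we have $K'(\phi)e_+\ne0$, so $K$ has opposite signs on them. If $\phi$ is radial, then so is the simple eigenfunction $e_+$, and the same argument applies in the radial class.
\end{proof}

\subsection{Decay of the gradient of the energy}
We come to the estimate that replaces nondegeneracy.

\begin{proposition}[Gradient inequality]\label{prop:gradient}
There are $\delta_0,T,C>0$ with the following property. Let $u(0)\in\Sp$, $d(u(0))\le\delta_0$ and $H(u)\le\Gamma+\vare$, where $\vare\ge0$. Then $u$ exists on $[-T,T]$, and
\begin{align}
N(u(0))&\le\tfrac12\sup_{|t|\le T}N(u(t))+C\sqrt\vare,\label{three}\\
|K(u(0))|&\le C\big(N(u(0))+\sqrt\vare\big).\label{KN}
\end{align}
\end{proposition}

\begin{proof}
By compactness it suffices to prove this near one ground state $\phi>0$, with constants depending on $\phi$. We use the chart
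\begin{equation}\label{chart}
\Psi(h)=\sqrt m\,\frac{\phi+h}{\|\phi+h\|_2},\qquad h\perp\phi,
\end{equation}
and write $u(0)=\Psi(h)$. The function $F=H\circ\Psi-\Gamma$ is smooth, with $F(0)=0$, $F'(0)=0$ and $F''(0)=2L$. Moreover $\|F'(h)\|\sim N(\Psi(h))$.

By \eqref{e1}, there is $c>0$ with $F''(h)(e_1,e_1)\le-2c$ for small $h$. Also by \eqref{e1}, for small $h$ there is a small $s=s(h)$ with $K(\Psi(h+se_1))=0$. At such a point $H=Y\ge\Gamma$. Taylor's formula gives
\begin{equation}\label{taylor}
0\le F(h+se_1)\le F(h)+sF'(h)e_1-cs^2.
\end{equation}
Hence $|s|\lesssim\sqrt\vare+|F'(h)e_1|$. Since $|K(\Psi(h))|\lesssim|s|$, this proves \eqref{KN}.

Maximizing the right side of \eqref{taylor} over $s$, we find that the smooth function
\[
\tilde F(h)=F(h)+\frac1{4c}\big(F'(h)e_1\big)^2
\]
is nonnegative near $0$. We now use Glaeser's inequality \cite{Gl}. If $A$ bounds the second derivative of $\tilde F$ near $0$, then for small $h$
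\[
0\le\tilde F\big(h-A^{-1}\nabla\tilde F(h)\big)\le\tilde F(h)-(2A)^{-1}\|\nabla\tilde F(h)\|^2,
\]
where the gradient is taken in the $H^1$ metric. Since $\|F'(h)-\tilde F'(h)\|\lesssim|F'(h)e_1|$ and $2e_1=e_++e_-$, it follows that
\begin{equation}\label{glaeser}
N(u(0))\le C_1\big(\sqrt\vare+|F'(h)e_+|+|F'(h)e_-|\big).
\end{equation}

Choose $T$ with $C_1e^{-\nu T}\|e_\pm\|_{H^1}\le1/8$. By conservation of energy, $F=H\circ\Phi_{\pm T}\circ\Psi-\Gamma$ near $0$. The flow preserves $\Sp$, so the chain rule gives
\[
|F'(h)e_\mp|\le N(u(\pm T))\,\|D(\Phi_{\pm T}\circ\Psi)(h)e_\mp\|_{H^1}.
\]
At $h=0$ the last norm equals $e^{-\nu T}\|e_\mp\|_{H^1}$. For small $h$ it is therefore at most $1/(4C_1)$. Inserting this into \eqref{glaeser} proves \eqref{three}.
\end{proof}

We take $\delta_0$ so small that $X\sim1$ and $P\sim1$ on $\{d\le\delta_0\}$, and that $4\delta_0<\sqrt m$. Suppose that a solution in $\Sp$ with $H\le\Gamma+\vare$ satisfies $d(u(t))\le\delta_0$ on $[t_1,t_2]$. Iterating \eqref{three} gives
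\begin{equation}\label{iterated}
N(u(t))\lesssim\sqrt\vare+2^{-\min\{t-t_1,\,t_2-t\}/T},\qquad t\in[t_1,t_2].
\end{equation}
Furthermore, for $f_n\in\Sp$ with $d(f_n)\le\delta_0$,
\begin{equation}\label{Ntod}
\limsup H(f_n)\le\Gamma\quad\text{and}\quad N(f_n)\to0\qquad\Longrightarrow\qquad d(f_n)\to0.
\end{equation}
Indeed, $K(f_n)\to0$ by \eqref{KN}. By Lemma \ref{lem:compact}, every subsequence has a further subsequence converging to a minimizer modulo translations. This minimizer has $N=0$, so it lies in $\mG$.

\begin{lemma}[Exponential convergence]\label{lem:exp}
Let $u$ be a solution in $\Sp$ with $H(u)\le\Gamma$ and $d(u(t))\le\delta_0$ for all $t\le0$. Then for some $\phi\in\mG$, the distance $\|u(t)-e^{i\omega t}\phi\|_{H^1}$ decays exponentially as $t\to-\infty$.
\end{lemma}

\begin{proof}
By \eqref{iterated}, $N(u(t))$ decays exponentially. Put
\[
\omega(t)=\frac{P(u(t))-H(u)}m,\qquad v=e^{-i\int_0^t\omega}u,\qquad z=-\Delta v+\omega(t)v-|v|^2v.
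\]
Then $i\pt_tv=z$ and $\la z,v\ra=0$. The second identity implies $\|z\|_{H^{-1}}\lesssim N(u)$. Hence $v(t)$ converges exponentially in $H^{-1}$, and by interpolation in $L^2\cap L^4$. So $\omega(t)$ converges exponentially too. The identity $(1-\Delta)v=z+(1-\omega)v+|v|^2v$ then gives exponential convergence in $H^1$. The limit lies in $\mG$ by \eqref{Ntod}, and its frequency is $\lim\omega(t)$.
\end{proof}

\begin{lemma}[Exit along the special solutions]\label{lem:exit}
Let $0<\delta\le\delta_0$. Let $u_n$ be solutions in $\Sp$ with $d(u_n(0))\to0$, and suppose that there is a first time $t_n>0$ at which $d(u_n(t_n))=\delta$. Then, along a subsequence and up to translations, $u_n(t_n)\to W(0)$ in $H^1$, where $W$ is a time translate of some $\Ws_\phi$ or $\Wb_\phi$. If the $u_n$ are radial, no translations are needed.
\end{lemma}

\begin{proof}
We have $H(u_n)\to\Gamma$, and $t_n\to\infty$ by continuity of the flow. By \eqref{iterated} and \eqref{Ntod},
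\[
\rho(\tau):=\limsup_{n\to\infty}d(u_n(t_n-\tau))\to0\qquad\text{as }\tau\to\infty.
\]
After translations, $u_n(t_n)$ stays within $2\delta$ of a fixed ground state. So $u_n(t_n+t)\rightharpoonup W(t)$ for $t\le0$, where $W$ is a nonzero solution.

For fixed $\tau$, a subsequence of $u_n(t_n-\tau)$ lies within $\rho(\tau)+o(1)$ of $\phi_\tau(\cdot-x_n)$, for some $\phi_\tau\in\mG$ and $x_n\in\R^2$. If $|x_n|\to\infty$, then $M(W)\le\rho(\tau)^2$, which is impossible for large $\tau$. So $x_n$ is bounded and $d(W(-\tau))\le\rho(\tau)$. Letting $\tau\to\infty$, we get $M(W)=m$ and $H(W)=\Gamma$.

The convergence to $W(t)$ is therefore strong in $L^2$, hence in $L^4$, and hence in $H^1$. In particular $d(W(t))\le\delta=d(W(0))$ for $t\le0$. Lemma \ref{lem:exp} and Corollary \ref{cor:W} identify $W$. Bounded radial sequences are precompact in $L^4$, so for them the translations are bounded.
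\end{proof}

We end this section with a cone estimate in the spirit of \cite{BJ}. For $\phi\in\mG$ let $\Pi_\phi$ be the spectral projection of $U_\phi(1)$ onto the eigenspace of $e^{\nu(\phi)}$, and set
\[
\mC_\phi(a)=\{h:\ \|h-\Pi_\phi h\|_{H^1}\le a\|\Pi_\phi h\|_{H^1}\}.
\]

\begin{lemma}[Cone condition]\label{lem:cone}
There is $\delta_1\in(0,\delta_0]$ with the following property. Let $u\ne\tilde u$ be solutions that satisfy $d\le\delta_1$ for all $t\ge0$, and whose data lie within $\delta_1$ of the same $\phi\in\mG$. Then $\tilde u(0)-u(0)\notin\mC_\phi(2)$.
\end{lemma}

\begin{proof}
The operator $U_\phi(1)$ is norm continuous in $\phi$, and hence so are $\nu(\phi)$ and $\Pi_\phi$. By compactness, $\nu_*=\min_\mG\nu>0$, and the resolvent of $U_\phi(1)$ is uniformly bounded on the circle of radius $e^{\nu_*/2}$. Thus $\|U_\phi(k)(1-\Pi_\phi)\|\lesssim e^{\nu_*k/2}$ for $k\in\mathbb N$, uniformly in $\phi$.

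By \eqref{e1} there are $a,c\in(0,1)$ such that $|K'(\phi)h|\ge c\|h\|_{H^1}$ on $\mC_\phi(a)$ for all $\phi\in\mG$. Fix $k$ such that $U_\phi(k)$ maps $\mC_\phi(2)$ into $\mC_\phi(a/2)$ and multiplies norms on $\mC_\phi(2)$ by at least $3$.

Let $h_j=\tilde u(jk)-u(jk)$ and suppose $h_0\in\mC_\phi(2)$. Choose $\phi_j\in\mG$ within $2\delta_1$ of $u(jk)$, with $\phi_0=\phi$. Then $\phi_{j+1}=e^{i\omega(\phi_j)k}\phi_j+O(\delta_1)$. Fix a small $r>0$ and take $\delta_1\ll r$. As long as $\|h_j\|_{H^1}\le r$, we have
\[
h_{j+1}=e^{i\omega(\phi_j)k}U_{\phi_j}(k)h_j+O(r\|h_j\|_{H^1}).
\]
By induction, $h_{j+1}\in\mC_{\phi_{j+1}}(a)$ and $2\|h_j\|_{H^1}\le\|h_{j+1}\|_{H^1}\lesssim\|h_j\|_{H^1}$. At the first $j$ with $\|h_j\|_{H^1}>r$ we obtain
\[
|K(\tilde u(jk))-K(u(jk))|\ge cr/2.
\]
But $|K|\lesssim\delta_1$ along both solutions, a contradiction.
\end{proof}

\section{Global dynamics}

\subsection{Virial estimates}
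Choose a smooth $\chi\ge0$ on $[0,\infty)$ which vanishes on $[0,1]$, is nondecreasing on $[1,2]$, is at least $1$ on $[2,3]$, equals $1$ on $[3,\infty)$, and satisfies $\int_0^3\chi^2=3$. Define $\varphi$ by $\varphi''=2-2\chi^2$ and $\varphi(0)=\varphi'(0)=0$. It is nondecreasing, and constant on $[3,\infty)$. The functions $\varphi_R(x)=R^2\varphi(|x|/R)$ and $\chi_R(x)=\chi(|x|/R)$ satisfy
\[
0\le\varphi_R\le|x|^2,\qquad|\nabla\varphi_R|^2\lesssim\varphi_R\lesssim R^2,\qquad D^2\varphi_R\le2,\qquad0\le4-\Delta\varphi_R\lesssim\chi_R^2.
\]
Put $j=\operatorname{Im}(\bar u\nabla_xu)$ and
\[
V=\int|x|^2|u|^2,\qquad V_R=\int\varphi_R|u|^2,\qquad J_R=2\int\nabla\varphi_R\cdot j.
\]
For a solution with $M\le m$, the localized virial identity gives $\dot V_R=J_R$ and
\begin{equation}\label{virial}
\dot J_R\le8K-8\|\chi_R\pt_ru\|_2^2+C\int\chi_R^2|u|^4+CR^{-2},\qquad r=|x|.
\end{equation}

For radial $u$ we argue as in \cite{OT,Ma}. The radial Sobolev inequality in $x$ and the one-dimensional Sobolev inequality in $y$ give
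\[
\int\chi_R^2|u|^4\le\Big(\int_\T\sup_x|\chi_Ru|^2dy\Big)\sup_y\int_{\R^2}|u|^2dx\lesssim R^{-1}\big(\|\chi_R\pt_ru\|_2+R^{-1}\big)(1+Y)^{1/2}.
\]
Now use Young's inequality and $Y=H-K$. For radial solutions with $H\le\Gamma+1$ and large $R$ we get
\begin{equation}\label{virialrad}
\dot J_R\le c_RK+C_0R^{-2},\qquad c_R\in[4,8].
\end{equation}

\begin{lemma}[Mean semivirial of global solutions]\label{lem:average}
Let $u$ be a solution on $[0,\infty)$ with $M\le m$, $H\le\Gamma+1$ and $K(u(t))\le\eta$ for all $t\ge0$, where $\eta\ge0$. Suppose that $u$ is radial, or of finite variance, or bounded in $H^1$. Then
\[
\limsup_{T\to\infty}\frac1T\int_0^T|K(u)|\,dt\le4\eta.
\]
\end{lemma}

\begin{proof}
Since $|K|\le2\eta-K$, it suffices to show that
\begin{equation}\label{cesaro}
\liminf_{T\to\infty}\frac1{T^2}\int_0^{2T}(2T-t)K(u(t))\,dt\ge0.
\end{equation}
For finite variance, integrate $\ddot V=8K$ twice and use $V\ge0$. In the radial case do the same with \eqref{virialrad}, and let first $T$ and then $R$ tend to infinity.

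In the bounded case we follow \cite{DWZ} and take $R=AT$ with $A$ large. For $t\le2T$ the mass in $\{|x|\ge R\}$ is at most $o(1)+C/A$, because the mass flux through a cutoff at scale $R$ is $O(R^{-1})$. Since $\|f\|_4^4\le\|f\|_2\|f\|_6^3$, inequality \eqref{virial} gives $\dot J_R\le8K+o(1)+CA^{-1/2}$. By dominated convergence, $V_R(0)=o(R^2)$ and $J_R(0)=o(R)$. Integrate twice, and let first $T$ and then $A$ tend to infinity.
\end{proof}

\begin{lemma}[Virial of the special solutions]\label{lem:Wvirial}
Let $\phi\in\mG$.
\begin{itemize}
\item[(i)] We have $\inf_{t\ge0}K(\Ws_\phi(t))>0$.
\item[(ii)] The solution $\Wb_\phi$ blows up in finite time. If it is radial, then so does every radial solution in $\Sp$ that starts close enough to a given point of its orbit.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be either solution, and put $w=W-e^{i\omega t}\phi$. The standing wave carries no current, so $|j|\le|W||\nabla w|+|w||\nabla\phi|$. Hence
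\[
|\dot V_R|\lesssim(1+V_R^{1/2})\|w\|_{H^1}
\]
uniformly in $R$. Integrate from $-\infty$ and let $R\to\infty$. We find that $W$ has finite variance and that $\dot V(t)\to0$ as $t\to-\infty$. Thus $\dot V(t)=8\int_{-\infty}^tK$, which is positive for $\Ws_\phi$ and negative for $\Wb_\phi$.

(i) We use the quadratic phase argument of Banica \cite{Ba}; see also \cite{DR2}. In $\mA_+$ we have $Y\le\Gamma$. So by \eqref{theta},
\[
0\le K(e^{ib|x|^2}W)=K(W)+b\dot V+4b^2V\qquad\text{for all }b\in\R.
\]
Hence $\dot V^2\le16KV=2V\ddot V$. This says that $V^{1/2}$ is convex, and that $4K\ge(\frac d{dt}V^{1/2})^2$. The derivative of $V^{1/2}$ is positive and nondecreasing, which proves (i).

(ii) Here $V$ is concave and strictly decreasing, so $W$ blows up in finite time. Let $W$ be radial, and let $W(0)$ be the given point. Write $\dot V(0)=-4a$ and $T=(V(0)+2)/a$. Fix $R$ such that $J_R(W(0))<-3a$ and $C_0R^{-2}T\le a/2$. Since $J_R$ vanishes on $\mG$, there is $\delta>0$ such that $|J_R|<a$ on $\{d<\delta\}$. Apply Lemma \ref{lem:sep} with this $\delta$, and choose $0<\vare\le\min\{\vare_0,1\}$ with $8C\vare T\le a/2$.

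If $u(0)\in\Sp$ is radial and close to $W(0)$, then $u(0)\in\mZ_-(\delta,\vare)$, $J_R(u(0))<-3a$ and $V_R(u(0))\le V(0)+1$. As long as $J_R\le-a$, the solution remains in $\mZ$, and hence in $\mZ_-$. There $\dot J_R\le8C\vare+C_0R^{-2}$ by \eqref{virialrad}. By continuity, $J_R\le-2a$ for all $t\le T$ in the lifespan. If $u$ existed up to time $T$, we would have $V_R(u(T))<0$, which is absurd.
\end{proof}

\subsection{Existence of a minimal non-scattering solution}\label{sec:PS}
From now on $m<\pi M_Q$. We call a datum or a solution \emph{bad} if it does not scatter forward. The next lemma isolates what we need from the concentration compactness analysis of \cite{CGYZ,L1}.

\begin{lemma}[Extraction of a bad profile]\label{lem:extract}
Let $f_n$ be a bounded sequence of bad data with $M(f_n)\le m$. Along a subsequence and up to translations, one of the following holds.
\begin{itemize}
\item[(a)] $f_n\rightharpoonup f$, and $f$ is bad.
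\item[(b)] $e^{it_n\Delta}f_n\rightharpoonup\psi$ for some $t_n\to+\infty$, and the solution asymptotic to $e^{it\Delta}\psi$ as $t\to-\infty$ is bad.
\end{itemize}
\end{lemma}

\begin{proof}
The linear profile decomposition \cite[Lem.~3.10 and Rem.~3.11]{L1} gives
\[
f_n=\sum_{j\le J}\psi_n^j+r_n^J,\qquad\lim_{J}\limsup_{n}\|e^{it\Delta}r_n^J\|_{S(\R)}=0.
\]
Each $\psi_n^j$ is obtained from a fixed profile $\psi^j$ by a free evolution, a translation, a Galilean boost, and a dilation in $x$ by a factor $\lambda_n^j$. The parameters of different profiles are asymptotically orthogonal, and $M$ and $Y$ decouple. There are two kinds of profiles.

If $\lambda_n^j\equiv1$, then $\psi_n^j=e^{-it_n^j\Delta}\psi^j(\cdot-x_n^j)$ with $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, and $\psi^j\in H^1$ is the weak limit of $e^{it_n^j\Delta}f_n(\cdot+x_n^j)$. (The statement in \cite{L1} uses $e^{it\Delta_x}$. This is equivalent along a subsequence, because $e^{it\pt_y^2}$ is periodic in $t$.) Let $U_n^j$ be the corresponding space-time translate of the solution that matches $e^{it\Delta}\psi^j$ at time $-\lim t_n^j$. If neither (a) nor (b) holds, then $U_n^j$ is bounded in $S([0,\infty))$ for large $n$.

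If $\lambda_n^j\to\infty$, the profile is also truncated in frequency. Let $U_n^j$ be the solution with datum $\psi_n^j$. Since $M(\psi^j)<\pi M_Q$, the large scale approximation \cite[Lem.~3.12]{L1} shows that $U_n^j$ is bounded in $L^4_{t,x}H^1_y(\R)$ for large $n$. It also shows that, up to an arbitrarily small error in $L^4_{t,x}$, the function $\|U_n^j(t,x,\cdot)\|_{H^1_y}$ is a fixed bounded function of compact support, transported by the parameters of the profile.

Put $a_n^j(t,x)=\|U_n^j(t,x,\cdot)\|_{H^{2/3}_y}$ for $t\ge0$. Orthogonality gives $\|a_n^ja_n^k\|_{L^2_{t,x}}\to0$ for $j\ne k$. Decoupling and the small data theory give $\sum_j\limsup_n\|a_n^j\|_{L^4_{t,x}}^4<\infty$. Hence, as $n\to\infty$,
\[
\tilde u_n=\sum_{j\le J}U_n^j+e^{it\Delta}r_n^J
\]
is bounded in $S([0,\infty))$ independently of $J$. By the algebra property it solves \eqref{nls} up to an error whose norm in $L^{4/3}_{t,x}H^{2/3}_y$ is at most
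\[
C_J\sum_{j\ne k}\|a_n^ja_n^k\|_{L^2_{t,x}}+C\|e^{it\Delta}r_n^J\|_{S(\R)}.
\]
Taking first $J$ and then $n$ large, Lemma \ref{lem:cauchy}(iv) shows that $f_n$ scatters forward, a contradiction.
\end{proof}

Define
\[
\ell=\inf\{M(f)+H(f):\ f\in\mA_+\cup\mG\text{ is bad}\}.
\]
Ground states are bad, so $\ell\le m+\Gamma$.

\begin{lemma}[Palais--Smale condition]\label{lem:PS}
Let $f_n$ be a bounded sequence of bad data with
\[
M(f_n)\le m,\quad\limsup H(f_n)\le\Gamma,\quad\liminf K(f_n)\ge0,\quad\limsup(M+H)(f_n)\le\ell.
\]
Along a subsequence, either $f_n$ converges in $H^1$ modulo translations to a bad datum, or
\begin{equation}\label{pastsmall}
\|e^{it\Delta}f_n\|_{S((-\infty,0])}\to0.
\end{equation}
Moreover, the infimum $\ell$ is attained.
\end{lemma}

\begin{proof}
Note that $\limsup Y(f_n)\le\Gamma$. We apply Lemma \ref{lem:extract}.

In case (a), let $r_n=f_n-f$. The functionals $M,X,Y,P$ split between $f$ and $r_n$ up to $o(1)$. By \eqref{theta}, $K(f)\ge0$ and $H(r_n)\ge K(r_n)\ge-o(1)$. So $f\in\mA$. If $K(f)>0$, then $f\in\mA_+$. If $K(f)=0$, then $f\in\mM$. In both cases $(M+H)(f)\ge\ell$, and therefore $\limsup(M+H)(r_n)\le0$. It follows that $r_n\to0$ in $L^2$, hence in $L^4$, and hence in $H^1$.

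In case (b), let $r_n=f_n-e^{-it_n\Delta}\psi$, and let $U$ be the bad solution provided by the lemma. Since $\|e^{it\Delta}\psi\|_4\to0$ as $t\to-\infty$, we have $M(U)=M(\psi)$, $H(U)=\|\nabla\psi\|_2^2$, and $K(U(t))>0$ at large negative times. For the same reason, $M$ and $H$ split between $U$ and $r_n$ up to $o(1)$. As before, $U$ lies in $\mA_+$, $(M+H)(U)=\ell$, and $r_n\to0$ in $H^1$. This gives \eqref{pastsmall}.

Finally, apply the above to a minimizing sequence, which is bounded by Corollary \ref{cor:trap}. In case (b), $U$ attains the infimum. In case (a), $f$ attains it, because $\mA_-$ is relatively open in $\mA$.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
We have $\ell=m+\Gamma$. Every bad solution in $\mA_+$ satisfies $\liminf_{t\to\infty}d(u(t))=0$.
\end{lemma}

\begin{proof}
Let $u$ be a bad solution in $\mA_+\cup\mG$ with $M+H=\ell$. Apply Lemma \ref{lem:PS} to $u(t_n)$, where $t_n\to\infty$. The alternative \eqref{pastsmall} would give $\|u\|_{S([0,t_n])}\to0$. So $\{u(t):t\ge0\}$ is precompact in $H^1$ modulo translations. In particular $X(u(t))\gtrsim1$.

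The momentum $\int j$ vanishes. Otherwise a Galilean boost would decrease $H$ and preserve $M$ and $Y$. By \eqref{theta} the boosted datum would have $K\ge0$ and $H<\Gamma$. It would then be a bad element of $\mA_+$ with $M+H<\ell$.

We now use an interaction virial, as in \cite{DMu}. Let $\rho=\int_\T|u|^2dy$ and $\mathbf j=\int_\T j\,dy$, and put
\[
I_R(t)=\iint\nabla\varphi_R(x-x')\cdot\mathbf j(x)\,\rho(x')\,dx\,dx'.
\]
Then $|I_R|\lesssim R$. Let $J_{R,x'}$ denote $J_R$ centered at $x'$. Since $\pt_t\rho=-2\operatorname{div}\mathbf j$,
\[
\dot I_R=\frac12\int\dot J_{R,x'}\,\rho(x')\,dx'-2\iint D^2\varphi_R(x-x')\big(\mathbf j(x),\mathbf j(x')\big)\,dx\,dx'.
\]
By precompactness, the region $|x-x'|\ge R$ contributes $o(1)$ as $R\to\infty$, uniformly in $t\ge0$. Hence
\[
\dot I_R=4MK-4\Big|\int j\Big|^2+o(1)=4MK+o(1).
\]
As $K\ge0$, we conclude that $T^{-1}\int_T^{2T}|K|\,dt\to0$. Lemma \ref{lem:mean} gives $\liminf_{t\to\infty}d(u(t))=0$. Therefore $\ell=m+\Gamma$. Consequently every bad solution in $\mA_+$ has $M+H=\ell$, and the argument applies to it.
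\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
\begin{proof}
(i) Existence and uniqueness are Corollary \ref{cor:W}. Blow-up of $\Wb_\phi$ is Lemma \ref{lem:Wvirial}(ii). By Lemma \ref{lem:Wvirial}(i), $\Ws_\phi$ stays away from $\mG$ for $t\ge0$. So it scatters forward by Lemma \ref{lem:rigid}.

For (ii) and (iii) it suffices to treat positive times. Suppose that the conclusion fails. Then $u$ exists on $[0,\infty)$, and we are in one of four cases:
\begin{itemize}
\item[(1)] $u$ lies in $\mA_+$ and is bad;
\item[(2)] $u$ lies in $\mA_-$ and is bounded in $H^1$ on $[0,\infty)$;
\item[(3)] $u$ lies in $\mA_-$ and is radial;
\item[(4)] $u$ lies in $\mA_-$ and has finite variance.
\end{itemize}
In each case $\liminf_{t\to\infty}d(u(t))=0$. In case (1) this is Lemma \ref{lem:rigid}. In the other cases it follows from Corollary \ref{cor:trap}, Lemma \ref{lem:average} with $\eta=0$, and Lemma \ref{lem:mean}.

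We claim that $d(u(t))\le\delta_0$ for all large $t$. If not, Lemma \ref{lem:exit} gives $t_n\to\infty$ with $u(t_n)\to W(0)$ modulo translations. By Corollary \ref{cor:trap}, $W$ is a time translate of some $\Ws_\phi$ in case (1), and of some $\Wb_\phi$ otherwise. Each case leads to a contradiction.
\begin{itemize}
\item[(1)] The scattering set is open, so $u$ scatters forward.
\item[(2)] By continuity of the flow, $W$ is bounded on its forward lifespan.
\item[(3)] By Lemma \ref{lem:Wvirial}(ii), $u$ blows up in finite time.
\item[(4)] The variance is concave and positive on $[0,\infty)$, so $\int_0^\infty|K(u)|\,dt<\infty$. This forces $K(W(t))=0$ for all $t\le0$.
\end{itemize}
The claim follows. By Lemma \ref{lem:exp} and Corollary \ref{cor:W}, the time reversal of $u$ is a time translate of one of the solutions in (i). This was excluded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:above}}
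\begin{proof}
Fix $0<\delta\le\delta_1$ and $B>0$. Let $\Sp_{\rm rad}$ be the radial part of $\Sp$. Let $\mathcal S\subset\Sp_{\rm rad}$ be the open set of data of type (S), and let $\mathcal B$ be the interior in $\Sp_{\rm rad}$ of the set of data of type (B). The three behaviors exclude each other, since $P\to0$ along a scattering solution and $P\sim1$ on $\{d\le\delta\}$.

\subsubsection*{Step 1: Solutions that leave the ground states}
We claim that there is $\delta'\in(0,\delta)$ with the following property. Let $u(0)\in\Sp$ and $d(u(0))<\delta'$, and suppose that $d(u(t))>\delta$ for some $t>0$. Then $u$ scatters forward, or its $H^1$-norm exceeds $B$ at some positive time. If $u$ is radial, then $u(0)\in\mathcal S\cup\mathcal B$.

Otherwise there are counterexamples $u_n$ with $d(u_n(0))\to0$. By Lemma \ref{lem:exit}, $u_n(t_n)\to W(0)$, modulo translations in the nonradial case. If $W$ scatters forward, so does $u_n$ for large $n$. If $W$ blows up, then the norm of $u_n$ exceeds $B$ for large $n$, by continuity of the flow. In the radial case we also get $u_n(t_n)\in\mathcal B$ from Lemma \ref{lem:Wvirial}(ii), and hence $u_n(0)\in\mathcal B$. This proves the claim.

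\subsubsection*{Step 2: Solutions that avoid the ground states}
We claim that for every $\delta''>0$ there is $\vare>0$ with the following property. Let $u$ be a bad solution in $\mathcal H$ that exists on $[0,\infty)$ and is radial or bounded in $H^1$. Then $d(u(t))<\delta''$ for some $t\ge0$.

Otherwise there are such solutions $u_n$ whose forward orbits lie in $\mZ(\delta'',\vare_n)$, with $\vare_n\to0$. By Lemma \ref{lem:sep} and connectedness, we may assume that the orbits all lie in $\mZ_-$ or all lie in $\mZ_+$.

In the first case $K\le C\vare_n$ and $X\ge C^{-1}$. By Lemma \ref{lem:average} there are $T_n\ge2$ with $T_n^{-1}\int_0^{T_n}|K(u_n)|\,dt\to0$. Lemma \ref{lem:mean} then contradicts $d\ge\delta''$.

In the second case choose $t_n$ with $\|u_n\|_{S([0,t_n])}\ge1$. Since $\ell=m+\Gamma$, Lemma \ref{lem:PS} applies to $u_n(t_n)$, and \eqref{pastsmall} is impossible. So $u_n(t_n)$ converges modulo translations to a bad datum $f\in\mZ(\delta'',0)$. As $\mO_-$ is open, $f\in\mZ_+(\delta'',0)\subset\mA_+$. By Lemma \ref{lem:rigid}, $d(\Phi_\tau f)<\delta''$ for some $\tau>0$. Then $d(u_n(t_n+\tau))<\delta''$ for large $n$, a contradiction.

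Steps 1 and 2 with $\delta''\le\delta'$ prove (i) and (iv).

\subsubsection*{Step 3: The hypersurface}
Let $\phi$ be a radial ground state. Such ground states exist, by Schwarz symmetrization in $x$. After a phase rotation we may assume $\phi>0$. With the chart \eqref{chart}, we use the coordinates
\[
(z,s)\mapsto\Psi(z+se_1),\qquad z\text{ radial},\quad z\perp\phi,\quad\Pi_\phi z=0,\quad s\in\R,
\]
on $\Sp_{\rm rad}$ near $\phi$. Note that $\|e_-\|_{H^1}=\|e_+\|_{H^1}$. So the vectors $e_++\theta e_-$ with $|\theta|\le1$, and in particular $e_1$, lie in the interior of $\mC_\phi(2)$.

By \eqref{e1}, for small $r>0$ the two points $\Psi(\pm re_1)$ have $H<\Gamma$ and opposite signs of $K$. The same holds for $\Psi(z\pm re_1)$ if $\|z\|_{H^1}<r'$ with $r'\ll r$. By Theorem \ref{thm:threshold}, one of these two faces lies in $\mathcal S$ and the other in $\mathcal B$. We take the box $\{\|z\|_{H^1}<r',\ |s|\le r\}$ so small that it lies within $\delta'$ of $\phi$.

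By Step 1, a point of the box outside $\mathcal S\cup\mathcal B$ satisfies $d(u(t))\le\delta$ for all $t\ge0$. Since $\mathcal S$ and $\mathcal B$ are open and disjoint, each segment $\{z\}\times(-r,r)$ contains such a point. If $(z,s)$ and $(\tilde z,\tilde s)$ are two such points, Lemma \ref{lem:cone} gives
\[
|s-\tilde s|\le C\|z-\tilde z\|_{H^1}.
\]
So the data of type (T) in the box form a Lipschitz graph over $z$. The two sides of the graph are connected. Hence one side lies in $\mathcal S$ and the other in $\mathcal B$.

A radial sequence with $d\to0$ has a subsequence converging to a radial ground state. So there is $\delta''\le\delta'$ such that the interiors of the boxes cover $\Sp_{\rm rad}\cap\{d<\delta''\}$. Take the corresponding $\vare$ from Step 2. Then every radial solution of type (T) in $\mathcal H$ enters one of the boxes at some time $t_0$. Since $\Phi_{t_0}$ is a local diffeomorphism of $\Sp_{\rm rad}$ that preserves the three types, (ii) follows.

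\subsubsection*{Step 4: The nine combinations}
Let $\phi>0$ be a radial ground state. The standing wave, the solutions $\Ws_\phi$ and $\Wb_\phi$, and their time reversals realize the five combinations that involve (T). For small $s>0$, one of the data $\Psi(\pm se_1)$ scatters in both directions, and the other blows up in both directions.

Consider the paths $\theta\mapsto\Psi(\pm\frac s2(e_++\theta e_-))$, $|\theta|\le1$. For small $s$ they lie in $\mathcal H$ and in $\phi+\mC_\phi(2)$. By Step 1 and Lemma \ref{lem:cone}, applied with the standing wave as one of the two solutions, they lie in $\mathcal S\cup\mathcal B$. Hence $\Psi(\pm ise_2)$ has the same forward behavior as $\Psi(\pm se_1)$. The two data $\Psi(\pm ise_2)$ are complex conjugate, so the backward behavior of one is the forward behavior of the other. Thus one of them scatters forward and blows up backward, and the other does the opposite. This proves (iii).
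\end{proof}

\end{document}
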